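\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\title[A uniform iterate for log Calabi--Yau structures]
{A uniform iterate for log Calabi--Yau structures on $\mathbf{P}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

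\begin{abstract}
For an endomorphism $f$ of $\mathbf{P}^2$ of algebraic degree $q>1$, we prove that $(\mathbf{P}^2,R_{f^s}/(q^s-1))$ is log canonical for every $s\geq10^6$, where $R_{f^s}$ is the ramification divisor of the $s$-th iterate. The bound depends neither on $f$ nor on $q$, which answers a question of Luo and Meng. If the exceptional set of $f$ is nonempty, then every $s\geq1$ works; otherwise the pair is klt for $s\geq10^6$. It follows that one fixed iterate verifies Gongyo's conjecture on all smooth projective surfaces. We also show that an analogous bound on $\mathbf{P}^n$ must be at least $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb{C}$.

\medskip

A surjective endomorphism $f$ of a smooth projective variety $X$ is \emph{$q$-polarized} if $f^*H\sim qH$ for an ample divisor $H$ and an integer $q>1$. We study the normalized ramification divisors of its iterates,
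$$ \Delta_s=\Delta_s(f):=\frac{R_{f^s}}{q^s-1},\qquad s\geq1. $$
On $\PP^n$ we have $K_{\PP^n}+\Delta_s\sim_{\mathbb{Q}}0$, so $(\PP^n,\Delta_s)$ is log Calabi--Yau as soon as it is log canonical (lc). The following conjecture predicts that this happens for some $s$; see \cite[Conjecture~1.3]{Meng23} and compare \cite[Conjecture~1.2]{BG17}.

\begin{conjecture}[Gongyo]\label{conj: gongyo}
For every polarized endomorphism of a smooth projective variety $X$, there is an integer $s\geq1$ such that $(X,\Delta_s)$ is lc.
\end{conjecture}

Meng \cite[\S~4]{Meng23} treated smooth surfaces apart from certain endomorphisms of $\PP^2$, and Chang and Zhang \cite{CZ25} studied normal surfaces. Luo and Meng \cite[Theorem~1.3]{LM26} settled the case of $\PP^2$. Yoshikawa \cite[Theorem~1.4]{Yos26} then proved the conjecture in all dimensions, for normal $\mathbb{Q}$-Gorenstein varieties.

In the last two theorems the integer $s$ depends on $f$, and no bound for it is given. One can take $s=1$ for Galois endomorphisms of $\PP^n$, but not in general, by work of Luo and Zhang \cite[Theorem~1.4 and Example~1.5]{LZ26}. Luo and Meng asked whether $s$ can be bounded effectively in terms of $q$ on $\PP^2$, and whether the bound can be made independent of $q$ \cite[Question~6.3]{LM26}. Our main theorem answers both questions affirmatively. It also shows that every iterate beyond the bound works.

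\begin{theorem}\label{thm: main}
Let $f$ be a $q$-polarized endomorphism of $\PP^2$, with $q>1$ arbitrary. Then
$$ \left(\PP^2,\frac{R_{f^s}}{q^s-1}\right) $$
is log canonical, and hence log Calabi--Yau, for every integer $s\geq10^6$.
\end{theorem}

We can also decide when the pair is klt. Let $\cE(f)=\cE_1(f)\cup\cE_2(f)$ be the exceptional set of Favre and Jonsson \cite{FJ03}, recalled in Subsection~\ref{subsec: endomorphisms}. The proof in \cite{LM26} passes to iterates in order to treat the points of $\cE(f)$. It turns out that iteration can only be necessary when this set is empty.

\begin{theorem}\label{thm: dichotomy}
For a polarized endomorphism $f$ of $\PP^2$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
\item $\cE(f)\neq\varnothing$;
\item $(\PP^2,\Delta_s)$ is lc but not klt for every $s\geq1$;
\item $(\PP^2,\Delta_s)$ is not klt for some $s\geq10^6$.
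\end{enumerate}
Moreover, if $p\in\cE_2(f)\setminus\cE_1(f)$, then $f$ maps every line through $p$ onto a line through $f(p)$.
\end{theorem}

Thus, for an iterate fixing them, all points of $\cE_2(f)\setminus\cE_1(f)$ are homogeneous in the sense of \cite{FJ03}. This property is a hypothesis in \cite[Theorem~A$'$]{FJ03}.

The remaining smooth surfaces are much simpler, and we obtain a uniform form of Conjecture~\ref{conj: gongyo} in dimension two.

\begin{theorem}\label{thm: surfaces}
Let $f$ be a polarized endomorphism of a smooth projective surface $X$. Then $(X,\Delta_s)$ is lc for every even $s\geq10^6$. If $X\not\simeq\PP^2$, this holds for every even $s\geq2$.
\end{theorem}

The parity condition is necessary; see Remark~\ref{rem: parity}. Finally, no bound is valid on all projective spaces at once.

\begin{theorem}\label{thm: lower bound}
For every $n\geq2$, there is a $5$-polarized endomorphism of $\PP^n$ such that $(\PP^n,\Delta_s)$ is not lc for any $1\leq s\leq n-1$.
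\end{theorem}

We have not optimized the constant $10^6$, and we do not determine the best constant for $\PP^2$. We also do not prove a uniform bound on $\PP^n$ for $n\geq3$. Both problems are discussed in Section~\ref{sec: questions}.

\medskip

\noindent\textbf{Sketch of the proof of Theorem~\ref{thm: main}.}
Let $\phi=q^{-1}f_*$ act on divisorial valuations, and let $A$ be the log discrepancy. As in \cite{LM26}, the theorem amounts to $A(\phi^sv)\leq A(v)$ for all $v$. The arguments of \cite{LM26,Yos26} extract totally invariant valuations. When $q$ is large, an orbit can be nearly totally invariant for a long time, so we work with arbitrary orbits instead. We write $A=S+\beta$, where $S$ is a global invariant that cannot increase along an orbit and $\beta\geq0$. Two estimates for ramification along curves give
$$ \beta(\phi v)\leq25\bigl(S(v)-S(\phi v)\bigr)+\frac{13}{q}\,\beta(v). $$
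It remains to show that the last drops of $S$ are small compared with $\Lambda=A(v)-S(\phi^sv)$. A long orbit contains eight consecutive terms for which both $\beta$ and the drop of $S$ are small compared with $\Lambda$. Only a bounded number of lines and points can be very highly ramified, so two of these eight terms are close to each other. Since $\phi$ does not increase distances, all later drops are small as well. This yields $\beta(\phi^sv)\leq\Lambda/2$, and the theorem follows. The argument does not use the known cases of Conjecture~\ref{conj: gongyo}.

\section{Preliminaries}

Our terminology for singularities of pairs follows \cite{KM98}.

\subsection{Valuations}

By a \emph{valuation} we always mean a positive real multiple $v$ of $\ord_E$, where $E$ is a prime divisor over $\PP^2$ whose center is a closed point $p$. Its log discrepancy is denoted by $A(v)$.

\begin{remark}\label{rem: test}
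Let $\Delta$ be an effective $\mathbb{Q}$-divisor on $\PP^2$. If a curve has coefficient $a$ in $\Delta$, then the monomial valuation at a smooth point of the curve, with weight $k$ on its equation and weight $1$ on a transverse coordinate, satisfies $v(\Delta)/A(v)\geq ak/(k+1)$. Hence $(\PP^2,\Delta)$ is lc if and only if $v(\Delta)\leq A(v)$ for all valuations in our sense. If the pair is not klt, then $\sup_v v(\Delta)/A(v)\geq1$.
\end{remark}

We use the valuative tree at $p$, with root $\ord_p$, infimum $\wedge$, and skewness $\alpha$. An irreducible curve germ $C$ has a multiplicity $m(C)$ and defines an end $\nu_C$ of the tree. For a quasi-monomial point $\nu$, put $m(\nu):=\min\{m(C):\nu_C\geq\nu\}$.

\begin{proposition}[{\cite[Chapters~3 and~6]{FJ04}}]\label{prop: tree}
Let $\nu$ be a divisorial valuation with $\nu(\mathfrak{m}_p)=1$, and let $C\neq C'$ be irreducible curve germs at $p$.
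\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\nu(C)=m(C)\,\alpha(\nu\wedge\nu_C)$ and $(C\cdot C')_p=m(C)m(C')\,\alpha(\nu_C\wedge\nu_{C'})$.
\item $A(\nu)=2+\int_{[\ord_p,\nu]}m\,d\alpha$.
\item The volume of $\nu$ is $1/\alpha(\nu)$.
\end{enumerate}
\end{proposition}

\begin{definition}\label{def: local}
For a valuation $v$ centered at $p$, set
$$ c:=v(\mathfrak{m}_p),\qquad \sigma:=c\,\alpha(v/c),\qquad N:=c\sigma,\qquad b:=\max_{L\text{ a line}}v(L). $$
Choose a line $L$ with $v(L)=b$, and affine coordinates $(x,y)$ centered at $p$ with $L=\{y=0\}$. The \emph{linear part} of $v$ is the monomial valuation $u$ with $u(x)=c$ and $u(y)=b$.
\end{definition}

Proposition~\ref{prop: tree}(i) gives $c\ord_p\leq v\leq\sigma\ord_p$ on $\mathcal{O}_{\PP^2,p}$. It also gives
\begin{equation}\label{eq: bezout}
v(G)\,v(G')\leq N\,(G\cdot G')_p
\end{equation}
for effective divisors $G,G'$ without common components. Indeed, it suffices to treat two branches $C,C'$. For $\nu=v/c$, the points $\nu\wedge\nu_C$ and $\nu\wedge\nu_{C'}$ are comparable. The smaller one lies below $\nu_C\wedge\nu_{C'}$, and the larger one lies below $\nu$.

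\begin{lemma}\label{lem: linear part}
We have $u\leq v\leq(\sigma/b)u$ on $\mathcal{O}_{\PP^2,p}$, and there is an integer $k\geq1$ such that
$$ A(v)\geq b+c+k(\sigma-b). $$
If $b<2c$, then $k$ can be chosen with $k\geq2$ and $kb\geq3c$.
\end{lemma}

\begin{proof}
Put $\nu=v/c$. Then $u/c=\nu\wedge\nu_L$, and this point has skewness $b/c$. The first assertion follows from Proposition~\ref{prop: tree}(i).

If $b=c$, then $v=c\ord_p$ and $\sigma=b$, so we may take $k=3$. Otherwise, let $k$ be the denominator of the rational number $b/c$. If a branch $C$ lies above a point of $(u/c,\nu]$, then $\nu_C\wedge\nu_L=u/c$. Thus $(C\cdot L)_p=m(C)b/c$, and $k$ divides $m(C)$. Hence $m\geq k$ on $(u/c,\nu]$. Since $A(u)=b+c$, Proposition~\ref{prop: tree}(ii) gives the inequality. If $1<b/c<2$, then $k\geq2$, and $kb/c$ is an integer larger than $k$.
\end{proof}

\subsection{Slopes}

The \emph{slope} of a nonzero effective divisor $G$ on $\PP^2$ with respect to $v$ is $\mu_v(G):=v(G)/\deg G$. It is a weighted average of the slopes of the components of $G$.

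\begin{definition}\label{def: global}
For valuations $v$ and $w$, set
\begin{gather*}
T(v):=\sup_G\mu_v(G),\qquad \eps(v):=\frac{N(v)}{T(v)},\qquad S(v):=T(v)+\eps(v),\\
\beta(v):=A(v)-S(v),\qquad \delta(v,w):=\sup_G\bigl(\mu_v(G)-\mu_w(G)\bigr).
\end{gather*}
We omit $v$ from the notation when it is understood.
\end{definition}

The function $\delta$ is nonnegative and satisfies the triangle inequality, but it is not symmetric. The numbers $T$ and $\eps$ are the pseudoeffective threshold and the Seshadri constant of $v$. The number $\beta$ is the normalized Fujita--Li invariant \cite{Fuj19,Li17}, although we use no result from K-stability. The next lemma is standard; compare \cite{DHKRS}.

\begin{lemma}\label{lem: slopes}
Let $v$ be a valuation.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item We have $\eps\leq\sqrt N\leq T$. If $T>\eps$, then there is an irreducible curve $C_v$ of slope $T$, and every other irreducible curve has slope at most $\eps$.
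\item $\eps$ is the supremum of $\min\{\mu_v(G),\mu_v(G')\}$ over all pairs $G,G'$ without common components.
\end{enumerate}
In particular, $c\leq\eps$, and $S(v)-S(w)\leq2\delta(v,w)$ for every valuation $w$.
\end{lemma}

\begin{proof}
We may assume that $v=\ord_E$. Let $Y\to\PP^2$ be the normal projective model extracting only $E$, and let $H$ be the pullback of a line. The surface $Y$ is $\mathbb{Q}$-factorial, and $-E^2$ is the volume of $v$, so $E^2=-1/N$. For $0<t<\sqrt N$, the divisor $H-tE$ has positive square and meets $H$ positively, so it is big. Thus $T\geq\sqrt N$. By \eqref{eq: bezout} and B\'ezout's theorem, the product of the slopes of two distinct irreducible curves is at most $N$. This proves (i), and shows that the supremum in (ii) is at most $\eps$.

For rational $0<t<\eps$, the divisor $H-tE$ is ample by Nakai's criterion. Indeed, it meets $E$ positively, and its intersection with the strict transform of a curve $C$ is $(1-t\mu_v(C)/N)\deg C>0$. Two general members of a large multiple of $H-tE$ give the reverse inequality in (ii). The last assertions follow from (ii) and the definition of $T$.
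\end{proof}

\begin{lemma}\label{lem: beta}
Put $\gamma:=(T-b)+(\eps-c)$, a sum of two nonnegative terms.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item We have $\delta(v,u)\leq\gamma\leq\beta$. In particular, $\beta\geq0$, and $\beta=0$ implies $v=u$, $b=T$ and $c=\eps$.
\item If $T>\eps$ and $d=\deg C_v$, then $(d-1)(T-\eps)\leq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: slopes}(i), either $b=T$ or $b\leq\eps$. Since $c\sigma=T\eps$, we have
$$ c(\sigma-b)=\eps(T-b)+b(\eps-c). $$
Hence $\sigma-b\geq\gamma$ in all cases, and $\sigma-b\geq2\gamma$ if $b\geq2c$. Lemma~\ref{lem: linear part} now gives $A\geq b+c+2\gamma=S+\gamma$.

We have $v(L)=u(L)$. For an irreducible curve $C\neq L$, Lemma~\ref{lem: linear part} gives $\mu_v(C)-\mu_u(C)\leq(1-b/\sigma)\mu_v(C)$. If $b=T$, this is at most $(1-T/\sigma)\eps=\eps-c$. If $b\leq\eps$, it is at most
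$$ \Bigl(1-\frac b\sigma\Bigr)T=(T-b)+\frac b\eps(\eps-c)\leq\gamma. $$
This proves (i).

For (ii), we may assume that $d\geq2$ and $v=\ord_E$. On the surface $Y$ above, $K_Y\equiv-3H+(A-1)E$, and the strict transform of $C_v$ is $C_Y\equiv d(H-TE)$. Adjunction gives
$$ -2\leq(K_Y+C_Y)\cdot C_Y=-3d+\frac{(A-1)d}{\eps}-\frac{d^2(T-\eps)}{\eps}. $$
Thus $d(T-\eps)\leq A-3\eps+2\eps/d\leq A-2\eps$. Subtracting $T-\eps$ proves (ii).
\end{proof}

\subsection{The action of an endomorphism}\label{subsec: endomorphisms}

Let $f$ be a $q$-polarized endomorphism of $\PP^2$. For a valuation $v$, put $\phi v:=q^{-1}f_*v$, where $(f_*v)(h)=v(f^*h)$. This is a valuation centered at $f(p)$, and $\mu_{\phi v}(G)=\mu_v(f^*G)$. Since $f$ is finite, divisors without common components pull back to divisors without common components. Therefore
\begin{equation}\label{eq: monotone}
T(\phi v)\leq T(v),\qquad \eps(\phi v)\leq\eps(v),\qquad \delta(\phi v,\phi w)\leq\delta(v,w).
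\end{equation}
By the proof of \cite[Proposition~5.20]{KM98}, we have $A(f_*v)=A(v)+v(R_f)$. Applied to $f^s$, this reads
\begin{equation}\label{eq: discrepancy}
A(v)-A(\phi^sv)=(1-q^{-s})\bigl(A(v)-v(\Delta_s)\bigr).
\end{equation}

The following notions are not needed for Theorem~\ref{thm: main}. Let $\cE_1(f)$ be the union of the curves that are totally invariant under some iterate of $f$. Let
$$ \cE_2(f):=\Bigl\{p\in\PP^2:\lim_{s\to\infty}\ord_p\bigl((f^s)^*\mathfrak{m}_{f^s(p)}\bigr)^{1/s}=q\Bigr\}, $$
and put $\cE(f):=\cE_1(f)\cup\cE_2(f)$. These sets are the same for $f$ and for its iterates.

\begin{proposition}\label{prop: exceptional}
The exceptional sets have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item \textup{(see \cite[Theorem~4.1, Propositions~3.13 and~5.1]{FJ03})} $\cE_1(f)$ is a union of at most three lines, $\cE_2(f)$ is finite, and both are totally invariant.
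\item \textup{(see \cite[Theorem~4.2]{LM26}, applied to the return germ)} For every $p\in\cE_2(f)$, there are a valuation $v$ centered at $p$ and an integer $r\geq1$ such that $\phi^rv=v$.
\end{enumerate}
\end{proposition}

\section{Ramification along curves}\label{sec: curves}

Throughout this section, $f$ is a $q$-polarized endomorphism of $\PP^2$. For an irreducible curve $C$, we denote by $d$ its degree and by $m$ its coefficient in the pullback of the reduced curve $f(C)$. Then $R_f=(m-1)C+R'$, where $R'$ is effective and does not contain $C$. We write $f_C:\widetilde C\to f(C)$ for the map induced on the normalization of $C$.

\subsection{Curves mapped onto lines}

\begin{lemma}\label{lem: lines}
Suppose that $f(C)$ is a line, and put $\kappa:=(m-1)d/(q-1)$. Then $0\leq\kappa\leq1$, and every valuation $v$ with $\mu:=\mu_v(C)>0$ satisfies
$$ v(\Delta_1)\leq\kappa\mu+(2-\kappa)\frac N\mu. $$
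\end{lemma}

\begin{proof}
The bound on $\kappa$ follows from $md\leq q$. We claim that
\begin{equation}\label{eq: restriction}
R'|_{\widetilde C}\geq R_{f_C}.
\end{equation}
Take local coordinates $(x,y)$ on the source and $(\xi,\zeta)$ on the target, with $f(C)=\{\zeta=0\}$. Write $f^*\zeta=g^mh$, where $g$ is a reduced equation of $C$. With $\{\cdot,\cdot\}$ denoting the Jacobian determinant, we have
$$ \{f^*\xi,f^*\zeta\}=g^{m-1}\bigl(mh\{f^*\xi,g\}+g\{f^*\xi,h\}\bigr). $$
Thus $R'|_{\widetilde C}$ is defined by $mh\{f^*\xi,g\}=mh\,d(f_C^*\xi)/\omega$, where $\omega=dx/g_y=-dy/g_x$ generates the dualizing sheaf of $C$. The pullback of $\omega$ to $\widetilde C$ has poles along the conductor and no zeros. This proves \eqref{eq: restriction}.

The map $f_C$ has degree $qd$. By the Hurwitz formula, $\deg R_{f_C}\geq2qd-2$, and a single fiber contributes at most $qd-1$. Let $p\in C$ be the center of $v$. By \eqref{eq: restriction}, the points other than $p$ contribute at least $qd-1\geq(q-1)d$ to $R'\cdot C=(3-\kappa)(q-1)d$. Hence
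$$ (R'\cdot C)_p\leq(2-\kappa)(q-1)d. $$
Now \eqref{eq: bezout} gives $v(R')\leq(2-\kappa)(q-1)N/\mu$. Adding $(m-1)v(C)=\kappa(q-1)\mu$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor: gain}
Suppose that $v(\Delta_1)>S(v)$. Then
$$ v(\Delta_1)\,b(\phi v)\leq2N(v). $$
If in addition $T(v)>\eps(v)$, then $f(C_v)$ is not a line.
\end{corollary}

\begin{proof}
If an irreducible curve of slope $\mu\geq\sqrt N$ were mapped onto a line, Lemma~\ref{lem: lines} would give $v(\Delta_1)\leq\mu+N/\mu\leq T+N/T=S$. So there is no such curve, and the second assertion follows. Choose a line $L'$ with $(\phi v)(L')=b(\phi v)$. Some component of $f^*L'$ has slope $\mu\geq b(\phi v)$ with respect to $v$. Since $\mu<\sqrt N$, Lemma~\ref{lem: lines} gives $v(\Delta_1)\leq2N/\mu$.
\end{proof}

\subsection{Curves with nonlinear image}

An irreducible totally invariant curve is a line, by Forn\ae ss--Sibony \cite{FS94} and Cerveau--Lins Neto \cite{CLN00}. We need a quantitative form of this fact. The proof uses vector fields tangent to the image curve; see \cite{Bea01,Hor17} for related arguments with differentials and logarithmic differentials.

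\begin{lemma}\label{lem: nonlinear}
Suppose that $\Gamma:=f(C)$ has degree $e\geq2$. Then
$$ md\leq\tfrac34\,eq+d-1. $$
\end{lemma}

\begin{proof}
If $e\geq4$, this follows from $(m-1)d\leq\deg R_f=3q-3$. Assume that $e\in\{2,3\}$. Let $F=(F_0,F_1,F_2)$ be the column of forms defining $f$. Let $g$ and $P$ be equations of $C$ and $\Gamma$, and let $P_0,P_1,P_2$ be the partial derivatives of $P$. Write $P(F)=g^mh$. Choose a partial derivative $\partial$ with $\partial g\neq0$, and put
$$ \psi:=mh\,\partial g+g\,\partial h. $$
The form $\psi$ is not divisible by $g$, and its degree is $k:=eq-md+d-1$. We must show that $k\geq eq/4$. Suppose that $k<eq/4$; in particular, $k<q$.

We have $gh\,\partial(P(F))=\psi P(F)$. Together with Euler's identity, this gives
$$ \sum_iP_i(F)\,W_i=0,\qquad\text{where}\quad W:=e\,gh\,\partial F-\psi F. $$
The polynomial ring is free over $\mathbb{C}[F_0,F_1,F_2]$. Hence $W$ is a combination of pullbacks of homogeneous syzygies of $(P_0,P_1,P_2)$. There is no nonzero constant syzygy, since $\Gamma$ is not a union of concurrent lines. Syzygies of degree at least two do not contribute, since $\deg W=q+k<2q$. The linear syzygies form the Lie algebra $\mathfrak{g}$ of $3\times3$ matrices whose associated vector fields annihilate $P$. Thus $W=\Theta F$, where $\Theta$ is a $\mathfrak{g}$-valued form of degree $k$. Reducing modulo $g$, we obtain
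\begin{equation}\label{eq: eigenvector}
(\Theta+\psi I)F=0\qquad\text{on }C.
\end{equation}

Suppose that $e=3$. The stabilizer of an irreducible cubic in $\mathrm{PGL}_3$ has dimension at most one, so $\Theta=\theta M$ for a form $\theta$ and a constant matrix $M\in\mathfrak{g}$. By \eqref{eq: eigenvector}, a general point of $\Gamma$ is an eigenvector of $M$ with nonzero eigenvalue. As $\Gamma$ is irreducible and spans $\PP^2$, the matrix $M$ is a nonzero scalar. Such a matrix does not lie in $\mathfrak{g}$, a contradiction.

Suppose that $e=2$. Then $\mathfrak{g}\simeq\mathfrak{so}_3$ consists of traceless matrices, so some row of $\Theta+\psi I$ is nonzero on $C$. By \eqref{eq: eigenvector}, this row gives a nonzero section of $f_C^*\mathcal{K}\otimes\mathcal{O}_{\widetilde C}(k)$, where
$$ \mathcal{K}:=\ker\bigl(\mathcal{O}_\Gamma^{\oplus3}\to\mathcal{O}_\Gamma(1)\bigr)\simeq\mathcal{O}_{\PP^1}(-1)^{\oplus2}. $$
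Since $\deg f_C=qd/2$, we get $kd\geq qd/2$. This contradicts $k<q/2$.
\end{proof}

\subsection{The one-step estimate}

We now combine the two lemmas.

\begin{theorem}\label{thm: one step}
For every valuation $v$, we have $A(\phi v)\leq3T(v)+\beta(v)/q$ and
$$ \beta(\phi v)\leq25\bigl(S(v)-S(\phi v)\bigr)+\frac{13}{q}\,\beta(v). $$
\end{theorem}

\begin{proof}
Unprimed invariants refer to $v$, and primed ones to $\phi v$. Put
$$ \rho:=v(\Delta_1),\qquad \ell:=S-S',\qquad t:=\beta/q,\qquad \lambda:=2\ell+t. $$
By \eqref{eq: monotone}, $\ell$ is the sum of the nonnegative numbers $T-T'$ and $\eps-\eps'$. Since $\deg\Delta_1=3$, we have $\rho\leq3T$. By \eqref{eq: discrepancy},
\begin{equation}\label{eq: A prime}
A'=\frac Sq+\Bigl(1-\frac1q\Bigr)\rho+t\leq\max\{S,\rho\}+t\leq3T+t.
\end{equation}
This is the first assertion. If $\rho\leq S$, it also gives $\beta'\leq\ell+t$. From now on we assume that $\rho>S$.

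\smallskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq: eccentricity}
T-\eps\leq2\lambda.
\end{equation}
We may assume that $T>\eps$. By Corollary~\ref{cor: gain}, the curve $\Gamma=f(C_v)$ has degree $e\geq2$. The pullback of any other irreducible curve does not contain $C_v$, so it has slope at most $\eps$. Applying Lemma~\ref{lem: nonlinear} to $C=C_v$, and then Lemma~\ref{lem: beta}(ii), we get
$$ T'\leq\eps+\frac{md}{eq}(T-\eps)\leq\eps+\frac34(T-\eps)+\frac t2. $$
Hence $\ell\geq T-T'\geq(T-\eps)/4-t/2$, which is \eqref{eq: eccentricity}.

\smallskip
\noindent\textbf{Step 2.} Suppose that $\eps\leq8\lambda$. By \eqref{eq: A prime} and \eqref{eq: eccentricity},
$$ \beta'\leq3T+t-S+\ell=\eps+2(T-\eps)+t+\ell\leq12\lambda+t+\ell=25\ell+13t. $$

\smallskip
\noindent\textbf{Step 3.} Suppose that $\eps>8\lambda$. Then $\rho\leq3T<4\eps$ by \eqref{eq: eccentricity}, and
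\begin{equation}\label{eq: volume ratio}
\frac{N'}N=\frac{T'}T\cdot\frac{\eps'}\eps\geq1-\frac\ell\eps>\frac{15}{16}.
\end{equation}
Put $\tau:=2N'/b'=2c'\sigma'/b'$. Corollary~\ref{cor: gain} gives $\tau\geq\rho N'/N\geq\rho-4\ell$. Since $A'\leq\rho+t$, we obtain
\begin{equation}\label{eq: tau}
A'-\tau\leq2\lambda.
\end{equation}

Assume that $b'\geq2c'$. Then $\tau\leq\sigma'$, while $A'\geq c'+\sigma'$ by Lemma~\ref{lem: linear part}. Hence $c'\leq2\lambda<\eps/4$ and $\sigma'\leq3T+t\leq25T/8$. It follows that $N'<25N/32$, contrary to \eqref{eq: volume ratio}.

Therefore $b'<2c'$. Let $k$ be the integer given by Lemma~\ref{lem: linear part} for $\phi v$, so that $kb'\geq3c'$. Then
$$ \tau-2c'=\frac{2c'}{b'}(\sigma'-b')\leq\frac23\,k(\sigma'-b')\leq\frac23(A'-2c'). $$
Since $S'\geq2c'$, this and \eqref{eq: tau} give
$$ \beta'\leq A'-2c'\leq3(A'-\tau)\leq12\ell+6t. $$
The theorem is proved.
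\end{proof}

\section{Proof of Theorem~\ref{thm: main}}

\subsection{A closing lemma}

In this subsection, $f$ is a $q$-polarized endomorphism of $\PP^2$ with $q\geq8$, and $v_j=\phi^jv_0$ is an orbit of valuations. The center, line, linear part and numerical invariants of $v_j$ are denoted by $p_j,L_j,u_j,T_j$, and so on. Put
$$ b_*:=\min_{0\leq j\leq7}b_j,\qquad c_*:=\min_{0\leq j\leq7}c_j,\qquad \eta:=(T_0-b_*)+(\eps_0-c_*). $$
We call $\eta$ the \emph{defect} of the block $v_0,\ldots,v_7$. For $0\leq j\leq7$, we have
$$ b_*\leq b_j\leq T_j\leq T_0,\qquad c_*\leq c_j\leq\eps_j\leq\eps_0. $$
Choose $i$ and $j$ with $b_i=b_*$ and $c_j=c_*$. Then $\eta\leq S_0-S_7+(T_i-b_i)+(\eps_j-c_j)$, so Lemma~\ref{lem: beta}(i) gives
\begin{equation}\label{eq: defect}
\eta\leq S_0-S_7+\sum_{j=0}^7\beta_j.
\end{equation}

\begin{lemma}\label{lem: few lines}
Suppose that $b_*-\eps_0>2\eta$. For $0\leq j\leq6$, we have $L_j=C_{v_j}$ and $f(L_j)=L_{j+1}$. The coefficients $m_j$ of $L_j$ in $f^*L_{j+1}$ satisfy
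$$ \sum_{j=0}^6\Bigl(1-\frac{m_j}q\Bigr)\leq\frac{\eta}{b_*-\eps_0}. $$
At most three of the lines $L_0,\ldots,L_6$ are distinct.
\end{lemma}

\begin{proof}
For $j\leq7$ we have $b_j>\eps_j$, so $L_j=C_{v_j}$ and $b_j=T_j$. Evaluating $v_j$ on $f^*L_{j+1}$ gives $qT_{j+1}\leq m_jT_j+(q-m_j)\eps_j$, that is,
$$ \Bigl(1-\frac{m_j}q\Bigr)(T_j-\eps_j)\leq T_j-T_{j+1}. $$
Since $m_j\leq q$ and $T_j-\eps_j\geq b_*-\eps_0$, summing over $j$ proves the stated inequality. Its right-hand side is less than $1/2$. In particular, $m_j>0$ and $f(L_j)=L_{j+1}$. Four distinct lines would contribute more than $7q/2-4$ to $\deg R_f=3q-3$, which is impossible.
\end{proof}

\begin{lemma}\label{lem: few points}
For $0\leq j\leq6$ and every line $L'$ through $p_{j+1}$, we have
$$ \ord_{p_j}(f^*L')\geq q\,(c_*/T_0)^2. $$
If $c_*>\frac{15}{16}T_0$, then at most three of the points $p_0,\ldots,p_6$ are distinct.
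\end{lemma}

\begin{proof}
We have $qc_*\leq v_j(f^*L')\leq\sigma_j\ord_{p_j}(f^*L')$ and $\sigma_j=T_j\eps_j/c_j\leq T_0^2/c_*$. This proves the first assertion.

If $c_*>\frac{15}{16}T_0$, all these multiplicities exceed $7q/8$. Let $M$ be the line through two distinct points among $p_0,\ldots,p_6$, and let $L'$ be a line through their images. By B\'ezout's theorem, the coefficient of $M$ in $f^*L'$ exceeds $2\cdot7q/8-q=3q/4$. Thus $f|_M:M\to L'$ has degree $q$. Its ramification index exceeds $7q/8$ at each of our points on $M$. By the Hurwitz formula, no three of the distinct points are collinear. Four distinct points would therefore span six distinct lines. These would contribute more than $6(3q/4-1)$ to $\deg R_f=3q-3$, which is impossible.
\end{proof}

\begin{proposition}\label{prop: closing}
With the notation above, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
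\item If $T_0>48\eta$, then $S_k-S_{k+1}\leq8\eta$ for every $k\geq6$.
\item If $T_0>4q^2\eta$, then $\cE(f)\neq\varnothing$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), it suffices to find $0\leq i<j\leq6$ with $\delta(v_i,v_j)\leq4\eta$. Indeed, for $k\geq i$, Lemma~\ref{lem: slopes} and \eqref{eq: monotone} then give
$$ S_k-S_{k+1}\leq S_k-S_{k+j-i}\leq2\delta(v_k,v_{k+j-i})\leq8\eta. $$

\smallskip
\noindent\textbf{Case 1:} $b_*-\eps_0\leq2\eta$.
Then $T_0-c_*=\eta+b_*-\eps_0\leq3\eta<T_0/16$. By Lemma~\ref{lem: few points}, there are $i<j$ with $p_i=p_j=:p$. We have $u_i\leq b_i\ord_p$ and $v_j\geq c_*\ord_p$, so $\delta(u_i,v_j)\leq b_i-c_*$. By Lemma~\ref{lem: beta}(i),
$$ \delta(v_i,v_j)\leq\gamma_i+b_i-c_*=(T_i-c_*)+(\eps_i-c_i)\leq4\eta. $$

\smallskip
\noindent\textbf{Case 2:} $b_*-\eps_0>2\eta$ and $\eps_0\leq4\eta$.
By Lemma~\ref{lem: few lines}, there are $i<j$ with $L_i=L_j$. On this line, $v_i-v_j$ takes the value $b_i-b_j\leq\eta$. Every other irreducible curve has slope at most $\eps_i\leq4\eta$ with respect to $v_i$. Hence $\delta(v_i,v_j)\leq4\eta$.

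\smallskip
\noindent\textbf{Case 3:} $b_*-\eps_0>2\eta$ and $\eps_0>4\eta$.
For $j\leq6$, let $e_j$ be the ramification index at $p_j$ of the degree $q$ map $L_j\to L_{j+1}$. If $L'\neq L_{j+1}$ is a line through $p_{j+1}$, then $e_j=(f^*L'\cdot L_j)_{p_j}$. By \eqref{eq: bezout}, $qc_*T_j\leq N_je_j$. Thus
$$ e_j\geq qc_*/\eps_0\geq q(1-\eta/\eps_0)>3q/4. $$
By the Hurwitz formula, a line carries at most two such points. Together with Lemma~\ref{lem: few lines}, this shows that at most six of the seven flags $(p_j,L_j)$ are distinct. Choose $i<j$ with the same flag. Then $u_i$ and $u_j$ are monomial in the same affine coordinates, so $\delta(u_i,u_j)\leq(b_i-b_*)+(c_i-c_*)$. Since $u_j\leq v_j$, we get
$$ \delta(v_i,v_j)\leq\gamma_i+(b_i-b_*)+(c_i-c_*)=S_i-b_*-c_*\leq\eta. $$
This proves (i).

\smallskip
For (ii), suppose first that $c_*>(1-\frac1{2q})T_0$. Since $q\geq8$, Lemma~\ref{lem: few points} gives $p_i=p_j$ for some $i<j\leq6$. The multiplicities in that lemma exceed $q-1$, so they equal $q$. Hence $p_i\in\cE_2(f)$. Otherwise,
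$$ b_*-\eps_0=T_0-c_*-\eta\geq\frac{T_0}{2q}-\eta>q\eta. $$
Lemma~\ref{lem: few lines} then gives $m_0=\cdots=m_6=q$, and $L_i=L_j$ for some $i<j\leq6$. Hence $L_i\subseteq\cE_1(f)$.
\end{proof}

\subsection{The uniform estimate}

We prove the following stronger form of the main theorem.

\begin{theorem}\label{thm: uniform}
Let $f$ be a $q$-polarized endomorphism of $\PP^2$, where $q>1$. For every $s\geq10^6$ and every valuation $v$, we have
$$ A(v)-v(\Delta_s)\geq\tfrac12\bigl(A(v)-S(\phi^sv)\bigr)\geq0. $$
\end{theorem}

\begin{proof}
Put $\Lambda:=A(v)-S(\phi^sv)$. Then $\Lambda\geq\beta(v)\geq0$ by \eqref{eq: monotone} and Lemma~\ref{lem: beta}. Write $s=6k+r$ with $0\leq r\leq5$, so that $k\geq166666$. Set $v_j:=\phi^{6j+r}v$. This is an orbit for $f^6$, which has algebraic degree $q^6\geq64$, and $v_k=\phi^sv$.

\smallskip
\noindent\textbf{Step 1.} Theorem~\ref{thm: one step} for $f^6$ gives
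\begin{equation}\label{eq: recursion}
\beta_{j+1}\leq25(S_j-S_{j+1})+\tfrac14\beta_j,\qquad \beta_{j+1}\leq3T_j+\tfrac14\beta_j.
\end{equation}
We also have $\beta_0\leq25(A(v)-S_0)$. This is clear if $r=0$, and follows from Theorem~\ref{thm: one step} for $f^r$ if $r\geq1$. Adding it to the first inequalities in \eqref{eq: recursion} for $0\leq j<k$, we obtain
$$ \sum_{j=0}^k\beta_j\leq\frac43\cdot25\Lambda\leq34\Lambda. $$

\smallskip
\noindent\textbf{Step 2.} Divide $v_0,\ldots,v_{159999}$ into $20000$ blocks of eight consecutive terms. By \eqref{eq: defect} and Step~1, their defects add up to at most $35\Lambda$. Hence some block $v_a,\ldots,v_{a+7}$ has defect
\begin{equation}\label{eq: good block}
\eta\leq\frac{35}{20000}\,\Lambda.
\end{equation}
We claim that
$$ \beta_{j+1}\leq200\eta+\tfrac14\beta_j\qquad\text{for all }j\geq160000. $$
If $T_a\leq48\eta$, this follows from the second inequality in \eqref{eq: recursion}, because $T_j\leq T_a$. If $T_a>48\eta$, it follows from the first one and Proposition~\ref{prop: closing}(i).

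\smallskip
\noindent\textbf{Step 3.} Iterating the last inequality from $j=160000$ to $j=k-1$ gives
$$ \beta_k\leq\frac{800}3\,\eta+4^{-6666}\cdot34\Lambda\leq\Bigl(\frac7{15}+34\cdot4^{-6666}\Bigr)\Lambda\leq\frac\Lambda2. $$
Therefore $A(v)-A(\phi^sv)=\Lambda-\beta_k\geq\Lambda/2$. The assertion follows from \eqref{eq: discrepancy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The pair is lc by Theorem~\ref{thm: uniform} and Remark~\ref{rem: test}. It is log Calabi--Yau because $\deg\Delta_s=3$.
\end{proof}

\section{The exceptional set}

\begin{proof}[Proof of Theorem~\ref{thm: dichotomy}]
\noindent\textbf{Step 1.} We begin with the last assertion. Let $p\in\cE_2(f)\setminus\cE_1(f)$. By Proposition~\ref{prop: exceptional}(ii), there is a valuation $v$ centered at $p$ with $\phi^rv=v$. Put $v_j=\phi^jv$. By \eqref{eq: monotone}, the numbers $T=T_j$ and $\eps=\eps_j$ do not depend on $j$. Theorem~\ref{thm: one step} for $f^{4r}$ gives $\beta_j\leq\frac{13}{16}\beta_j$, so $\beta_j=0$. By Lemma~\ref{lem: beta}(i), each $v_j$ equals its linear part, with weights $\eps$ and $T$.

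If $T>\eps$, then $f^*L_{j+1}$ has slope $T$ with respect to $v_j$, so it equals $qL_j$. Then $p\in L_0\subseteq\cE_1(f)$, contrary to our assumption. Hence $T=\eps$ and $v_j=T\ord_{p_j}$. For every $s\geq1$, the pullback under $f^s$ of a line through $f^s(p)$ therefore has multiplicity $q^s$ at $p$, so it is a union of lines through $p$. The case $s=1$ is the last assertion of the theorem.

\smallskip
\noindent\textbf{Step 2.} We show that (1) implies (2). Fix $s\geq1$. If $\cE_1(f)\neq\varnothing$, then by Proposition~\ref{prop: exceptional}(i) some line pulls back under $f^s$ to $q^s$ times a line. Otherwise Step~1 applies. After independent linear changes of coordinates on the source and the target, $f^s$ thus has one of the forms
$$ [P(x,y,z):Q(x,y,z):z^{q^s}],\qquad [P(x,y):Q(x,y):Z(x,y,z)]. $$
In the first case, the line $\{z=0\}$ has coefficient one in $\Delta_s$. In the second case, $\Delta_s$ has multiplicity at least two at $[0:0:1]$. So the pair is not klt.

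Rescaling the last coordinate on the source and on the target degenerates either map to an endomorphism $[P_0(x,y):Q_0(x,y):z^{q^s}]$, through endomorphisms whose ramification divisors are projectively equivalent to $R_{f^s}$. The normalized ramification divisor of the limit is $\{z=0\}+\sum a_iM_i$, where the $M_i$ are distinct lines through $[0:0:1]$, $a_i\leq1$ and $\sum a_i=2$. One blow-up shows that this boundary is lc. By semicontinuity of log canonical thresholds \cite[\S~9.5.D]{Laz04}, the pair $(\PP^2,\Delta_s)$ is lc.

\smallskip
\noindent\textbf{Step 3.} Clearly (2) implies (3). Assume (3), and use the notation of the proof of Theorem~\ref{thm: uniform}. By that theorem and Remark~\ref{rem: test}, there are valuations $v$ with $A(v)=1$ for which $\Lambda$ is arbitrarily small. The block in \eqref{eq: good block} has $\eta\leq\Lambda$ and $T_a\geq S_k/2=(1-\Lambda)/2$. For small $\Lambda$, Proposition~\ref{prop: closing}(ii) applies to $f^6$ and gives $\cE(f)=\cE(f^6)\neq\varnothing$.
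\end{proof}

\section{Other surfaces and higher dimensions}

\subsection{Proof of Theorem~\ref{thm: surfaces}}

For $X\not\simeq\PP^2$, the existence of a suitable iterate is due to Meng \cite[\S~4]{Meng23}. We use the classification and adjunction, keeping track of the iterate.

\begin{proof}
By Theorem~\ref{thm: main}, we may assume that $X\not\simeq\PP^2$. Replacing $f$ by $f^{s/2}$, we may also assume that $s=2$. Put $g=f^2$. If $X$ has nonnegative Kodaira dimension, then $f$ is \'etale \cite[Lemma~2.3]{Fuj02} and there is nothing to prove. Otherwise $X$ is a $\PP^1$-bundle over a curve or a toric surface \cite{Nak02}.

\smallskip
\noindent\textbf{Step 1.} We reduce to the case where $g^*=q^2\,\mathrm{id}$ on $N^1(X)$. If the Picard number is two, then $g^*$ preserves both boundary rays of the nef cone and has an ample eigenvector with eigenvalue $q^2$. So $g^*=q^2\,\mathrm{id}$.

Suppose that $X$ is toric of Picard number at least three. Its boundary $\partial X$ is a cycle of at least five curves and contains all negative curves. By the Hodge index theorem, two disjoint boundary curves of nonnegative square would be the two invariant fibers of a toric ruling, which would force Picard number two. Hence the negative curves are obtained from $\partial X$ by removing at most two adjacent curves. They span $N^1(X)$, and their dual graph is a cycle or a chain.

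The map $f^*$ permutes the extremal rays of the cone of curves. So $f^*C=a_C\,\tau(C)$ for every negative curve $C$, where $\tau$ is a permutation of these curves. Comparing intersection numbers shows that $\tau$ is an automorphism of the dual graph and that $a_Ca_{C'}=q^2$ for adjacent $C,C'$. Intersecting with the polarization shows that the geometric mean of the $a_C$ over each $\tau$-orbit is $q$. Thus either all $a_C$ equal $q$, or they alternate between two values that $\tau$ interchanges. In both cases $g^*C=q^2\tau^2(C)$.

If the graph is a cycle, then $R_g\geq(q^2-1)\partial X$. Both sides are linearly equivalent because $K_X\sim-\partial X$. Hence $\Delta_2=\partial X$, and the pair is lc. If the graph is a chain, then $\tau^2=\mathrm{id}$ and $g^*=q^2\,\mathrm{id}$.

\smallskip
\noindent\textbf{Step 2.} Choose a $\PP^1$-fibration $X\to B$. By Step~1, $g$ descends to an endomorphism of $B$ of degree $q^2$. Let $C$ be a component of a fiber. Either $C$ is negative and $g^*C=q^2C$, or both $C$ and $g(C)$ are smooth fibers. In both cases $g|_C$ has degree $q^2$, and $g^*(g(C))=aC$ near $C$ for some $a\leq q^2$. Write $R_g=(a-1)C+R'$. By adjunction, $R'|_C$ is the ramification divisor of $g|_C$, whose coefficients are at most $q^2-1$. By inversion of adjunction \cite{Kaw07}, the pair $(X,C+R'/(q^2-1))$ is lc near $C$. Hence so is $(X,\Delta_2)$. Such curves $C$ cover $X$, which proves the theorem.
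\end{proof}

\begin{remark}\label{rem: parity}
The endomorphism $(x,y)\mapsto(y,x^{q^2})$ of $\PP^1\times\PP^1$ is $q$-polarized by $\mathcal{O}(q,1)$. For every odd $s$, the divisor $\Delta_s$ has a component with coefficient $(q^{s+1}-1)/(q^s-1)>1$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm: lower bound}}

For $n=2$, the failure of the first iterate was found by Luo and Zhang \cite[Example~1.5]{LZ26}. We need an example in which the failure occurs along a line. It is built from polynomials with nearly equal powers, of the kind studied by Davenport \cite{Dav65}.

\begin{proof}
Consider the binary forms
\begin{align*}
P_1&=x^2+4z_1^2,& Q_1&=x^5+10x^3z_1^2+30xz_1^4,\\
P_2&=y^3+3z_1^3,& Q_2&=y^5+5y^2z_1^3.
\end{align*}
We have $Q_1\equiv6xz_1^4\pmod{P_1}$ and $Q_2\equiv2y^2z_1^3\pmod{P_2}$, so $P_i$ and $Q_i$ are coprime. It follows that $Q_1,Q_2,P_1P_2$ vanish simultaneously only when $x=y=z_1=0$. Hence
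$$ f([x:y:z_1:\cdots:z_{n-1}]):=[Q_1:Q_2:z_2^5:\cdots:z_{n-1}^5:P_1P_2] $$
is a $5$-polarized endomorphism of $\PP^n$. For $n=2$, the entries $z_i^5$ are absent.

In $\mathbb{C}(x,y)[[z_1]]$, the binomial series gives
$$ Q_1\equiv P_1^{5/2},\qquad Q_2\equiv P_2^{5/3}\pmod{z_1^6}. $$
Thus $z_1^6$ divides $(P_1P_2)^5-Q_1^2Q_2^3$. Let $Z_i=\{z_i=0\}$, and let $\Gamma$ be the prime divisor $\{z_{n-1}^5=x^2y^3\}$. Then $f^*\Gamma\geq6Z_1$, and $f^*Z_i=5Z_{i+1}$ for $1\leq i\leq n-2$. Therefore
$$ (f^s)^*\Gamma\geq6\cdot5^{s-1}Z_s\qquad(1\leq s\leq n-1). $$
The coefficient of $Z_s$ in $\Delta_s$ is at least $(6\cdot5^{s-1}-1)/(5^s-1)>1$, so the pair is not lc.
\end{proof}

\section{Further questions}\label{sec: questions}

\subsection{The best constant on the plane}

Let $s_n$ be the least positive integer such that $(\PP^n,\Delta_s)$ is lc for all $s\geq s_n$ and all polarized endomorphisms of $\PP^n$. Put $s_n=\infty$ if there is no such integer. Clearly $s_1=1$. Theorems~\ref{thm: main} and~\ref{thm: lower bound} give $2\leq s_2\leq10^6$.

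\begin{question}
Is $s_2=2$?
\end{question}

\subsection{Higher dimensions}

Theorem~\ref{thm: lower bound} gives $s_n\geq n$ for every $n$.

\begin{question}
Is $s_n$ finite for $n\geq3$? Is it equal to $n$?
\end{question}

The main missing ingredient is an analogue of Theorem~\ref{thm: one step}, whose proof relies on the valuative tree and on the geometry of plane curves. Such an analogue would say that a nearly totally invariant valuation is close to a monomial valuation in linear coordinates. It would be a quantitative counterpart of the linearity of totally invariant subvarieties of $\PP^n$, proved in \cite{LM26b,MY26}.

\end{document}
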